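# Wormhole Completeness and the Physical Hilbert Space of the Closed FRW Universe with a Massive Scalar Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Hilbert space problem for the Wheeler–DeWitt equation of the closed FRW model with a minimally coupled scalar field of any positive mass. We prove that the wormhole wave functions proposed by Hawking and Page exist, one for each oscillator level, and that they are complete. Every square-integrable wave packet leaving the big bang belongs to a solution that does not grow exponentially at large volume, and the map from big bang data to big crunch data is unitary. The resulting inner product is positive-definite and involves no choice of an initial scale factor.

## 1. Introduction

A probability interpretation of quantum cosmology requires a positive-definite inner product on solutions of the Wheeler–DeWitt equation. The conserved Klein–Gordon form [1] is indefinite, and finding a replacement is known as the Hilbert space problem [2]. A standard test case is Hawking's closed universe with a scalar field of mass $m>0$ [3]:
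$$
\left[\partial_\alpha^2-\partial_\varphi^2+m^2a^6\varphi^2-a^4\right]\psi(\alpha,\varphi)=0,\qquad a=e^\alpha . \tag{1}
$$

Mostafazadeh [4,5] used pseudo-Hermitian operators to construct invariant positive inner products for equations of this type. For (1) they depend on two free operators and on an initial scale factor $a_0<m$. They also give finite norm to solutions that grow exponentially in the classically forbidden region. A recollapsing universe calls for a boundary condition at large $a$ [1,6], and the difficulty is to decide how many solutions satisfy it. The variables do not separate, the classical dynamics is chaotic [7], and at every value of $a$ infinitely many coupled modes have yet to reach their turning points.

Two proposals bear on this question. Hawking and Page [8] defined quantum wormholes as solutions that are damped at large $a$ and regular at $a=0$. They gave asymptotic evidence that (1) has a discrete spectrum of them. Garay [9] studied Hilbert spaces of such states. Mena Marugán [10] argued that they should span the Hilbert space of the Lorentzian theory, and verified this in exactly solvable models. The second proposal treats recollapse as scattering in minisuperspace [11] and measures states by their asymptotic flux. It is closely tied to refined algebraic quantization [12]; see also [13].

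We know of no proof of either proposal for (1). Its quantization is described as an open problem in [14], and the model is one of the motivations in [15] for asking whether chaotic constraints admit a physical Hilbert space at all. Existing constructions use an adiabatic approximation [6], loop quantization [16], or a frozen scalar field [17].

In this article we establish both proposals for (1), for all $m>0$ and without approximation. Theorem I gives the wormhole spectrum. Theorem IV, our main result, shows that wormholes span a Hilbert space naturally isomorphic to $L^2(\mathbb R)$, and that the universe recollapses with probability one.

Section 2 collects the tools. Section 3 constructs the wormholes. Section 4 shows that a solution orthogonal to all of them carries no flux to infinite volume. Section 5 treats the singularity, Section 6 constructs the Hilbert space, and Section 7 contains concluding remarks.

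## 2. Minisuperspace Wheeler–DeWitt Equation

A dot denotes $\partial_\alpha$, and $\langle\,,\rangle$ is the product of $L^2(\mathbb R)$, antilinear in the first slot. Put
$$
h=ma^3,\quad p=-i\partial_\varphi,\quad Y=h\varphi,\quad A=p^2+Y^2,\quad D=A-a^4,\quad U=Y^2-a^4 .
$$
Then (1) reads $\ddot\psi+D\psi=0$. The oscillator $A$ has eigenvalues $(2j+1)h$, and its normalized Hermite eigenfunctions obey
$$
\dot\phi_j=\tfrac34\left(\sqrt{j(j-1)}\,\phi_{j-2}-\sqrt{(j+1)(j+2)}\,\phi_{j+2}\right). \tag{2}
$$
In particular, $\alpha$-derivatives of functions of $A$ are band matrices in this basis.

For Cauchy data $\Psi=(\psi,\dot\psi)$ at time $\alpha$ we write
$$
\|\psi\|_s^2=\|\Psi\|_s^2=\|A^{s+1/4}\psi\|^2+\|A^{s-1/4}\dot\psi\|^2 .
$$
The Cauchy problem is well posed in each of these norms, as (7) below shows. Let $\mathcal K^s$ be the corresponding solution space and $\mathcal K^\infty$ the space of solutions with Schwartz data. We derive differential inequalities on $\mathcal K^\infty$ and extend their integrated forms by density. The conserved Klein–Gordon form
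$$
q(\xi,\psi)=i\left(\langle\xi,\dot\psi\rangle-\langle\dot\xi,\psi\rangle\right)
$$
puts $\mathcal K^{-s}$ and $\mathcal K^s$ in duality. A solution is *polynomially bounded* if $\|\psi\|_s=O(a^C)$ as $a\to\infty$ for some $s$ and $C$.

**Lemma 1:** There is a $q$-preserving bijection $\psi\mapsto\psi^{\rm as}$ from $\mathcal K^\infty$ onto the solutions of $(\partial_\alpha^2-\partial_\varphi^2)\psi^{\rm as}=0$ with Schwartz data. The data of $\psi-\psi^{\rm as}$ are $O(a^{7/2})$ in every Schwartz seminorm as $a\to0$.

**Proof:** For $\alpha\le0$ the energy $\mathcal E=\|\dot\psi\|^2+\langle\psi,(A+a)\psi\rangle$ satisfies
$$
-Ca^{1/2}\mathcal E\le\dot{\mathcal E}\le(6+Ca^{1/2})\mathcal E .
$$
The left inequality persists if the energy density is weighted by $(1+(|\varphi|+\alpha)_+)^k$, and the right one if it is weighted by $(1+|\varphi|+|\alpha|)^k$. Differentiating (1) in $\varphi$ adds sources that are $O(a^3)$ in terms of the preceding energy norms.

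Thus all Schwartz seminorms grow at most like powers of $|\alpha|$ as $\alpha\to-\infty$. Hence $U\psi=O(a^4|\alpha|^C)$, and Duhamel's formula gives $\psi^{\rm as}$. Conversely, $U\psi^{\rm as}=O(a^4|\alpha|^C)$, whereas forward evolution from $\beta$ to $\alpha$ multiplies energy norms by at most $Ce^{3(\alpha-\beta)}$. So the Duhamel integral from $-\infty$ converges and determines $\psi$ uniquely. Both forms $q$ are conserved and have the same limit. $\square$

Write $\psi^{\rm as}=f(\alpha+\varphi)+g(\alpha-\varphi)$, and call $f,g$ the *profiles*. As $a\to0$, $\psi$ stays bounded and converges locally uniformly to the constant
$$
\psi|_{a=0}=-\tfrac12\int\dot\psi^{\rm as}\,d\varphi . \tag{3}
$$
This constant vanishes exactly when the profiles can be taken to be Schwartz functions. In that case
$$
\psi^{\rm as}=\int\frac{dk}{\sqrt{4\pi|k|}}\left(b_+(k)e^{-i|k|\alpha}+b_-(k)e^{i|k|\alpha}\right)e^{ik\varphi},\qquad q(\psi,\psi)=\|b_+\|^2-\|b_-\|^2 . \tag{4}
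$$
The amplitudes $b_+,b_-\in L^2(\mathbb R)$ describe the expanding and the contracting wave.

We shall also use the Weyl calculus. Let $\omega=(1+a^4+A)^{1/2}$. Let $S^k$ consist of the symbols which, together with their $\alpha$-derivatives at fixed $(\varphi,p)$, have $(Y,p)$-derivatives of order $j$ bounded by $C\omega^{k-j}$. Each order of the calculus gains a factor $h\omega^{-2}$, uniformly in $\alpha$. Functions of the operator $A$ agree to leading order with the quantizations of the same functions of its symbol [18,19]. For a function $w$ of $A$ put
$$
\mathcal N[w]=\langle\psi,w\omega\psi\rangle+\langle\dot\psi,w\omega^{-1}\dot\psi\rangle .
$$
For real Weyl-quantized symbols $G,H\in S^{-1}$ and $F\in S^0$ define
$$
\mathcal Q(G,F,H)=\langle\dot\psi,G\dot\psi\rangle+{\rm Re}\langle D\psi,G\psi\rangle+2{\rm Re}\langle\dot\psi,(H-iF)\psi\rangle-\langle\psi,\dot H\psi\rangle .
$$
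Such a form has a $2\times2$ Hermitian symbol. The sharp Gårding inequality for systems [18, Theorem 18.6.14] states that, for forms of these orders,
$$
\text{symbol}\ge0\quad\Longrightarrow\quad\text{form}\ge-C\,\mathcal N[h\omega^{-2}], \tag{5}
$$
where $C$ depends on finitely many symbol seminorms.

Because $D$ is quadratic, $\frac i2[D,F]$ has the exact symbol $XF$, where $X=h(p\partial_Y-Y\partial_p)$. Differentiating along a solution gives
$$
\begin{aligned}\frac{d}{d\alpha}\mathcal Q(G,F,H)={}&\mathcal Q(\dot G+2H,\dot F+XG,0)\\&+\langle\psi,(\dot DG+2XF-4DH-\ddot H)\psi\rangle+O(\mathcal N[h\omega^{-2}]).\end{aligned} \tag{6}
$$
The error arises only from replacing the symmetrized operator products $\dot DG$ and $DH$ by products of symbols.

## 3. Wormhole Wave Functions

Let $\mathcal W$ be the space of solutions with $\|\psi\|_s=O(e^{-a^2/2+Ca})$ as $a\to\infty$, for some $s$ and $C$. Put
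$$
I_n(a)=\tfrac12a^2-(n+\tfrac12)ma .
$$

As in [6], we expand in the oscillator basis. In this section a prime denotes $d/da$. Fix $s\in\mathbb R$ and $0<\epsilon<1/4$, and set
$$
z_j=\frac{(2j+1)m}{a},\qquad\lambda_j=a\sqrt{1-z_j},\qquad\nu_j=\max(|\lambda_j|,\epsilon a),
$$
$$
x_j^\pm=(1+z_j)^{s-1/4}\left(\nu_j\langle\phi_j,\psi\rangle\pm\langle\phi_j,\psi'\rangle\right).
$$
The $\ell^2$ norm $\|x\|$ is equivalent to $\|\psi\|_s$ up to powers of $a$. By (1) and (2),
$$
x'=(\Lambda+\mathsf C)x+O(\|x\|/a),\qquad(\mathsf Cx)_j=c_{j-2}x_{j-2}-c_jx_{j+2}, \tag{7}
$$
where $c_j=\frac3{4a}\sqrt{(j+1)(j+2)}$ and $\Lambda$ consists of $2\times2$ blocks $\Lambda_j$. If $\lambda_j^2\ge\epsilon^2a^2$, then $\Lambda_j={\rm diag}(\lambda_j,-\lambda_j)$. If $\lambda_j^2\le-\epsilon^2a^2$, then $\Lambda_j$ is skew-adjoint. Otherwise $\|\Lambda_j\|=\epsilon a$.

To check the remainder, note that the logarithmic $a$-derivatives of the weights are $O(1/a)$. Their relative changes from $j$ to $j+2$ are $O(1/(a+j))$, while $c_j=O((j+1)/a)$. The operator $\mathsf C$ is skew-symmetric.

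**Theorem I:** The space $\mathcal W$ lies in $\mathcal K^\infty$ and has an algebraic basis $\psi_0,\psi_1,\dots$ such that, for every $s$, as $a\to\infty$,
$$
\ln\|\psi_n\|_s=-I_n(a)+O(\ln a),\qquad\|\psi_n-\langle\phi_n,\psi_n\rangle\phi_n\|=o(\|\psi_n\|).
$$
Each $\psi_n$ is smooth and bounded on minisuperspace, and tends to a constant as $a\to0$.

**Proof:** Fix $n$. Let $y=(x_j^+)_{j\le n}$, and let $\tilde y$ contain all other components. For large $a$,
$$
\|y\|'\ge\lambda_n\|y\|-C\|x\|/a,\qquad\|\tilde y\|'\le\lambda_{n+1}\|\tilde y\|+C\|x\|/a ,
$$
and $\lambda_j=I_j'+O(1/a)$ for fixed $j$. Hence each cone $\|y\|>\delta\|\tilde y\|$ is forward invariant for $a\ge a(\delta)$. A solution entering it grows at least like $a^{-C}e^{I_n}$. A solution that stays outside it grows at most like $a^Ce^{I_{n+1}}$. The slowly growing solutions therefore form a closed linear subspace $\mathcal S_n\subset\mathcal K^s$, on which $\|y\|\le o(1)\|\tilde y\|$ uniformly.

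Let $\mathcal U$ be the $(n+1)$-dimensional space of solutions with $\tilde y=0$ at a fixed large $a_*$. It meets $\mathcal S_n$ trivially. On the other hand, any $(n+2)$-dimensional space contains, for each $b$, a normalized solution with $y(b)=0$. That solution has $\|y\|\le\|\tilde y\|$ on $[a(1),b]$, so a limit point as $b\to\infty$ lies in $\mathcal S_n$. Thus $\mathcal K^s=\mathcal S_n\oplus\mathcal U$. The cones with $\delta=1$ and $\delta=2$ show that the projection on $\mathcal U$ is uniformly bounded in the norms $\|x(a)\|$.

Let $\mathcal W_n\subset\mathcal K^{-s}$ be the annihilator of $\mathcal S_n$. It has dimension $n+1$. For $\xi\in\mathcal W_n$ and any $\psi\in\mathcal K^s$, project $\psi$ on $\mathcal U$ and evaluate $q$ at $a_*$. This gives $|q(\xi,\psi)|\le a^Ce^{-I_n}\|x(a)\|$ for large $a$, so
$$
\|\xi\|_{-s}\le a^Ce^{-I_n}.
$$
If instead $\xi\notin\mathcal W_n$, pairing with an element of $\mathcal S_n$ gives $\|\xi\|_{-s}\ge a^{-C}e^{-I_{n+1}}$. The last statement also holds for $n=-1$, with $\mathcal W_{-1}=0$ and $\mathcal S_{-1}=\mathcal K^s$.

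So $\mathcal W_n$ is characterized by its decay. The spaces obtained for different $s$ are nested and have equal dimension, hence coincide. It follows that $\mathcal W=\bigcup\mathcal W_n\subset\mathcal K^\infty$, and we choose $\psi_n\in\mathcal W_n\setminus\mathcal W_{n-1}$.

The form $q$ pairs $x_j^+$ with $x_j^-$, with weights bounded above and below. Since $\mathcal S_n$ is a graph over $\tilde y$ of slope $o(1)$, the components of $\psi_n$ other than $(x_j^-)_{j\le n}$ are $o(\|x\|)$. The vector $e^{a^2/2}(x_j^-)_{j\le n}$ then solves a system with matrix ${\rm diag}((j+\frac12)m)+o(1)$. By Perron's theorem [20, Chapter X], its direction approaches the eigendirection belonging to its growth rate, namely $j=n$. The last assertion follows from Lemma 1. $\square$

A solution that is not $q$-orthogonal to $\mathcal W$ grows at least like $e^{a^2/2-Ca}$. We now begin the proof of the converse.

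**Lemma 2:** If $\psi\in\mathcal K^s$ and $q(\mathcal W,\psi)=0$, then $\|\psi\|_s=O(e^{\delta a^2})$ for every $\delta>0$.

**Proof:** By duality, $\psi\in\mathcal S_n$ for all $n$. We need an invariant cone that is uniform in $n$. Define $a_n$ by $\lambda_{n+1}(a_n)=2\epsilon a_n$. For $a\ge a_n$ put
$$
\mu=\tfrac12(\lambda_n+\lambda_{n+1}),\qquad\gamma=\lambda_n-\lambda_{n+1}\in[m,m/2\epsilon],\qquad b=c_n\in[0,1/m].
$$
Let $\Sigma$ equal $1$ on $y$ and $-1$ on $\tilde y$. Let $P$ project on $x^+_{n-1},\dots,x^+_{n+2}$. Then
$$
{\rm Re}\langle x,\Sigma(\Lambda+\mathsf C-\mu)x\rangle\ge\tfrac m2\|x\|^2-\tfrac1m\|Px\|^2 . \tag{8}
$$

For small $m$ the coupling exceeds the gap, so we correct $\Sigma$ by a finite matrix. On $\ell^2(\mathbb Z)$, with index $k=j-n$ and right shift $T$, let $\Lambda_*=\gamma(\frac12-k)$. There is an exact similarity
$$
\mathsf G:=\Lambda_*+b(T^2-T^{-2})=V^{-1}\Lambda_*V,\qquad V=\exp\left[-\frac b{2\gamma}(T^2+T^{-2})\right].
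$$
Let $\Pi$ project on a finite interval of indices, and put $Q=C_1V\Pi\Lambda_*^{-1}V$. This matrix is Hermitian, and $Q\mathsf G=C_1V\Pi V$. Moreover
$$
\|Px\|\le\|V^{-1}\|\,\|\Pi Vx\|+\|PV^{-1}(1-\Pi)\|\,\|V\|\,\|x\| .
$$
Taking $C_1$ and $\Pi$ large gives $Q\mathsf G\ge P/m-m/8$, uniformly in $(\gamma,b)$. The entries of $Q$ decay rapidly, so we may truncate it to $|k|\le K$ at the cost of another $m/8$.

Let the truncated $Q$ act on $x^+$. Near its support, $\Lambda+\mathsf C-\mu=\mathsf G+O(1/a)$. Also $Q'=O(1/a)$. By (8), for all large $n$ the form $\mathsf H=\langle x,(\Sigma+Q)x\rangle$ satisfies
$$
\mathsf H'\ge2\mu\mathsf H\qquad(a\ge a_n).
$$
A positive value of $\mathsf H$ would force faster growth than $\mathcal S_n$ allows. Hence $\mathsf H\le0$ for $a\ge a_n$.

Let $\hat y$ be $x$ with the components $x_j^+$, $j<n-K$, removed. From $\mathsf H\le0$ we get $\|x\|\le C\|\hat y\|$. On $[a_n,a_{n+1}]$, (7) then gives $\|\hat y\|'\le(2\epsilon a+C)\|\hat y\|$. These intervals have a fixed length and $C$ is independent of $n$. Iterating, $\ln\|x\|\le\epsilon a^2+Ca$, and $\epsilon$ was arbitrary. $\square$

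## 4. Flux at Large Scale Factor

Fix a smooth $\zeta$ with $\zeta=0$ on $(-\infty,1]$, $\zeta=1$ on $[2,\infty)$ and $\zeta'>0$ on $(1,2)$. Put $\chi=1-\zeta$ and $\chi_R=\chi(\varphi^2/R^2)$, and define the truncated flux
$$
q_R(\xi,\psi)=i\left(\langle\chi_R\xi,\dot\psi\rangle-\langle\chi_R\dot\xi,\psi\rangle\right).
$$
Truncation is needed because the solutions of Section 5 need not lie in $\mathcal K^0$. Call $\psi\in\mathcal K^{-1/3}$ *tame* if at each time its data split as $\Psi_1+\Psi_2$, with $\|\Psi_1\|_0<\infty$ and $\|\partial_\varphi^k\Psi_2\|_{-1/3}<\infty$ for $k\le2$.

**Theorem II:** If $\psi$ is tame and $q(\mathcal W,\psi)=0$, then $\psi$ is polynomially bounded and
$$
\lim_{\alpha\to\infty}\ \limsup_{R\to\infty}|q_R(\psi,\psi)|=0 .
$$

**Proof:** We use positive commutators, working on $\alpha\ge\alpha_0$ with $\alpha_0$ large. Constants $C$ are independent of $\alpha_0$ and $R$, while $C_\psi$ may depend on $\psi$ and $\alpha_0$. Put
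$$
E=\mathcal N[(1+A/h^2)^{-1}].
$$
The errors in (5) and (6) are $O(E/a)$. Let $E_{\rm in}$, $E_{\rm sh}$ and $E_{\rm out}$ be the contributions to $E$ of the modes with $A/a^4$ in $[0,12]$, $[11,14]$ and $[10,\infty)$, respectively.

*Step 1: Classical monotone quantities.* On $A\ge2a^4$ let $\Omega=\sqrt D$. The expanding and contracting flows are $\partial_\alpha\pm\Omega^{-1}X$. Introduce
$$
\ell=\tfrac13\ln\frac A{a^3},\qquad r=\frac\Omega h,\qquad c=\cos\theta=\frac Y{\sqrt A},\qquad v=-\sin\theta=\pm\frac p{\sqrt A}.
$$
Here $mr$ is the Hubble rate, and $r\ge1/(ma)$. Both flows become
$$
\mathsf V+\frac{1-3v^2}{m^2a^2r}\partial_r,\qquad\mathsf V=\partial_\alpha+(c^2-v^2)\partial_\ell-3v^2r\partial_r+\left(\frac1r+3cv\right)\partial_\theta . \tag{9}
$$
Define
$$
\sigma=3rv+c,\qquad M=1+\zeta(r)\sigma^2+6\ln(1+r),
$$
$$
\Theta_0=\ell+\tfrac32r^2c^2+rcv,\qquad\Theta=\Theta_0+M .
$$
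The quantity $\sigma$ measures the departure from the slow-roll attractor [21], and $\Theta_0$ predicts the value of $\ell$ after inflation. Direct calculation gives
$$
\mathsf V\Theta_0=3rcv^3,\qquad\mathsf V\sigma=-3\sigma+v/r+3cv^2 .
$$
For $r\ge1$ this implies $\mathsf V\sigma^2\le-2\sigma^2+4v^2$. Using $3r|v|\le|\sigma|+1$ when $r\ge2$, we obtain
$$
|\mathsf V\Theta_0|\le\zeta(r)\sigma^2+\frac{9rv^2}{1+r}\le-\mathsf VM,\qquad\text{so}\qquad2\mathsf VM\le\mathsf V\Theta\le0 . \tag{10}
$$
We also have $\Theta\ge\max(M,\ell+1)$ and
$$
\Theta-\ell\asymp1+r^2,\qquad\Theta\asymp\alpha+r^2,\qquad M\asymp1+r^2v^2+\ln(1+r).
$$
Where $A/a^4$ is bounded, $r=O(1/a)$ and $3\Theta-\alpha=\ln(A/a^4)+3+O(1/a)$.

Choose a smooth nondecreasing $\tau$ that equals $t$ for $t\le\frac18$ and is constant for $t\ge\frac14$. For $R\ge0$ put
$$
L_R=\zeta(3\Theta-\alpha-4)\;\tau\!\left(\frac M{\Theta+R}\right).
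$$
By (10), $\mathsf V\frac M{\Theta+R}\le\frac{\mathsf VM}{2(\Theta+R)}$ wherever $\frac M{\Theta+R}\le\frac14$. Both factors of $L_R$ are therefore nonincreasing along $\mathsf V$, and $\mathsf VL_R\le0$. Furthermore,
$$
L_0\ge\frac1{C\alpha(1+r^2)}\ \ \text{for }A\ge9a^4,\qquad\mathsf VL_0\le-\frac1{C\alpha}\ \ \text{for }10\le A/a^4\le15 . \tag{11}
$$
On the support of $\chi'(\Theta/R)$ we have $M/(\Theta+16R)\le\frac18$. Also $\mathsf VM=O(1/a)$ for $A\le9a^4$. So for $R\ge1$,
$$
|\mathsf V\chi(\Theta/R)|\le-C\,\mathsf VL_{16R}+Ca^{-1}(1+r)^{-2}. \tag{12}
$$

*Step 2: Quantization.* Call $f(\alpha,\ell,r,\theta)$ *admissible* if it is bounded under all products of $\partial_\alpha,\partial_\ell,(1+r)\partial_r,\partial_\theta$, is independent of $\theta$ at $r=0$, and vanishes at phase-space points with $2a^4\le A\le3a^4$. We extend it by zero to smaller $A$. With $\zeta_0=\zeta(A/4a^4)$, the functions $L_R$ and $\zeta_0\chi(\Theta/R)$ are admissible uniformly in $R$.

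The two signs of $v$ give symbols $f_\pm\in S^0$. Set
$$
G=\frac{f_++f_-}{2\Omega},\qquad F=\frac{f_+-f_-}2,\qquad H=\frac{\dot DG+2XF}{4D},
$$
$$
\mathcal Q[f]=\mathcal Q(G,F,0),\qquad\tilde{\mathcal Q}[f]=\mathcal Q(G,F,H).
$$
The symbol of $\mathcal Q[f]$ is the form $\sum_\pm f_\pm|\Omega\psi\pm i\dot\psi|^2/2\Omega$. We write $[\pm f]$ when $(f_+,f_-)$ is replaced by $(f_+,-f_-)$.

By admissibility, $r^{-1}\partial_\theta f$ gives symbols in $S^0$ of size $O((1+r)^{-1})$. Hence $H\in S^{-1}$ and
$$
|H|\le C\omega^{-1}\left(|\Omega G|+(1+r)^{-1}\right). \tag{13}
$$
With this $H$, the first term of (6) is the form belonging to the derivatives of $f_\pm$ along their flows. The second reduces to $-\langle\psi,\ddot H\psi\rangle=O(E/a)$. The term added to $\mathsf V$ in (9) contributes a symbol of size $O(a^{-1}(1+r)^{-2})$. Thus, also with $\pm f$ in place of $f$,
$$
\frac d{d\alpha}\tilde{\mathcal Q}[f]=\mathcal Q[\mathsf Vf]+O(E/a). \tag{14}
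$$
The two symbols of $L_R$ are comparable for $r\ge1$, and $\omega\ge a^2(1+r)/C$. So (5) and (13) give
$$
\tilde{\mathcal Q}[L_R]\ge\tfrac12\mathcal Q[L_R]-CE/a\ge-CE/a . \tag{15}
$$

At a fixed time, tame data have finite norm
$$
\|\Psi\|_*^2=\|\Psi\|_{-1/3}^2+\|\partial_\varphi\Psi\|_{-1/2}^2 .
$$
They are approximated in it by the Schwartz data $\chi(A/R)\Psi$. By (5), a form is $*$-continuous if its symbol is bounded, relative to that of $\mathcal N[1]$, by $C(p^2\omega^{-2}+\omega^{-4/3})$. At a fixed time $M/\Theta$ obeys this bound. Hence the forms $\tilde{\mathcal Q}[L_R]$ are uniformly $*$-continuous. They tend to zero on Schwartz data as $R\to\infty$, and therefore
$$
\tilde{\mathcal Q}[L_R]\to0\quad\text{on tame data.} \tag{16}
$$

*Step 3: The oscillating modes.* We first localize the error in (15). The symbols vanish for $A\le3a^4$. Cutting the data off smoothly between $A=2a^4$ and $A=\frac52a^4$ therefore changes the form by $O(E/a^3)$. The remaining error is bounded by a multiple of the nonnegative form
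$$
\mathcal R=\langle\dot\psi,w\dot\psi\rangle+\langle\psi,wD\psi\rangle,\qquad w=\frac{\zeta(A/a^4)}{a\,\omega\,(1+A/h^2)},
$$
where $w$ is a function of the operator $A$. Since $w$ commutes with $D$, (2) gives $\dot{\mathcal R}=O(E/a)$. Apply (11) and (14) to $\tilde{\mathcal Q}[L_0]+C\mathcal R$ and integrate:
$$
\frac{E_{\rm out}(\alpha)}\alpha+\int_{\alpha_0}^\alpha\frac{E_{\rm sh}}t\,dt\le C_\psi+\frac{CE(\alpha)}{a^3}+C\int_{\alpha_0}^\alpha e^{-t}E\,dt . \tag{17}
$$

*Step 4: The turning points.* Here we adapt Kato's weighted energy method [22]. For small $\gamma>0$ let $\rho=e^{-\gamma a^2}$ and $\mu=\gamma a^2$. Let $\vartheta$ be the operator $\chi(A/a^4-11)$, and put $u=\rho^{1/2}\vartheta\psi$. With $D_\gamma=A-(1-\gamma^2)a^4$,
$$
\ddot u+D_\gamma u=-2\mu\dot u-2\mu u+\eta,\qquad\eta=\rho^{1/2}(2\dot\vartheta\dot\psi+\ddot\vartheta\psi).
$$
By (2), $\|\eta\|^2\le C\rho a^2E_{\rm sh}$. Let $B=\varphi\partial_\varphi+\frac12$, so that $\|Bu\|\le C\|Au\|/h\le Ca\|u\|$. Define
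$$
\mathcal G=\|\dot u\|^2+\langle u,D_\gamma u\rangle+{\rm Re}\langle\dot u,(\tfrac32-3B)u\rangle,\qquad I=\|\dot u\|^2+a^4\|u\|^2 .
$$
Then $|\mathcal G|\le CI$. The identity $\dot A+\frac32[A,B]=3A$ gives
$$
\begin{aligned}\dot{\mathcal G}-2\mathcal G={}&-\tfrac12\left(\|\dot u\|^2+\langle u,Au\rangle+(1-\gamma^2)a^4\|u\|^2\right)+O(I/a)\\&+{\rm Re}\langle\ddot u+D_\gamma u,\,2\dot u+(\tfrac32-3B)u\rangle .\end{aligned}
$$
In the last line, $-2\mu\dot u$ contributes at most $-4\mu\|\dot u\|^2+C\mu a\|\dot u\|\|u\|\le C\gamma I$. The term $-2\mu u$ also contributes at most $C\gamma I$. Hence
$$
\frac d{d\alpha}\frac{\mathcal G}{\alpha a^2}\le\frac1\alpha\left(-\frac I{4a^2}+C\rho E_{\rm sh}\right).
$$
By Lemma 2, $\mathcal G\to0$ at infinity. Also $\rho E_{\rm in}\le CI/a^2+C\rho E_{\rm sh}$. Therefore, uniformly in $\gamma$,
$$
\int_{\alpha_0}^\infty\frac{\rho E_{\rm in}}\alpha\le C_\psi+C\int_{\alpha_0}^\infty\frac{\rho E_{\rm sh}}\alpha . \tag{18}
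$$

The integral $J=\int_{\alpha_0}^\infty\rho E/a$ is finite by Lemma 2. Integrating (17) against $-\dot\rho=2\gamma a^2\rho$ bounds the right side of (18) by $C_\psi+CJ$. Integrating (17) against $\rho\alpha/a$ bounds $\int\rho E_{\rm out}/a$ by $C_\psi+C\alpha_0e^{-\alpha_0}J$. Since $E\le E_{\rm in}+E_{\rm out}$, we get
$$
J\le C_\psi+C\alpha_0e^{-\alpha_0}J .
$$
Fix $\alpha_0$ large enough to absorb the last term, and let $\gamma\to0$. Then
$$
\int_{\alpha_0}^\infty\left(\frac Ea+\frac{E_{\rm in}}\alpha\right)d\alpha<\infty . \tag{19}
$$
As $|\dot E|\le Ca^2E$, it follows that $E=O(a^3)$. So $\psi$ is polynomially bounded.

*Step 5: The flux.* Put
$$
\mathcal F_R=\tilde{\mathcal Q}[\pm\zeta_0\chi(\Theta/R)]+\mathcal Q\big(0,(1-\zeta_0)\chi(\alpha/3R),0\big).
$$
It vanishes for $\alpha\ge6R$. By (6) and (14), its derivative is $\mathcal Q[\pm\zeta_0\mathsf V\chi(\Theta/R)]+O(E/a)$, plus forms whose symbols are supported in $A\le8a^4$. The latter symbols have relative size $O(1/(R+\alpha))$, because $\Theta=\alpha/3+O(1)$ on the support of $\dot\zeta_0$. So (5), (12) and (14) give
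$$
|\dot{\mathcal F}_R|\le-C\frac d{d\alpha}\tilde{\mathcal Q}[L_{16R}]+\frac{CE_{\rm in}}{R+\alpha}+\frac{CE}a .
$$
Integrate from any $\alpha_1\ge\alpha_0$ to a sequence of times along which $E/a\to0$. By (15), (16) and (19),
$$
\limsup_{R\to\infty}|\mathcal F_R(\alpha_1)|\le C\int_{\alpha_1}^\infty\frac Ea\,d\alpha . \tag{20}
$$

It remains to change the cutoff at the fixed time $\alpha_1$. There $\Theta=3A/2h^2+O(M)$ and $\Theta\asymp A$. With $R'=2h^2R/3$, this gives $|\chi(\Theta/R)-\chi(A/R')|\le CM/\Theta$. The argument for (16) shows that
$$
\mathcal F_R(\alpha_1)-2\,{\rm Im}\langle\dot\psi,\chi(A/R')\psi\rangle\to0 .
$$
Finally we replace $\chi(A/R')$ by $\chi(Y^2/R')$. On $\Psi_1$ both converge to the identity in $\|\cdot\|_0$. On $\Psi_2$ use the Helffer–Sjöstrand formula [19] and
$$
(Y^2/R'-z)^{-1}-(A/R'-z)^{-1}=(A/R'-z)^{-1}\,\frac{p^2}{R'}\,(Y^2/R'-z)^{-1}.
$$
Up to powers of $|{\rm Im}\,z|^{-1}$, the vector $p^2(Y^2/R'-z)^{-1}\Psi_2$ is bounded in $\|\cdot\|_{-1/3}$, and the left resolvent gains $A^{2/3}$ at the cost of $R'^{2/3}$. The two cutoffs of $\Psi_2$ thus differ by $O(R'^{-1/3})$ in $\|\cdot\|_{1/3}$, the norm dual to $\|\cdot\|_{-1/3}$. Hence (20) holds with $q_R(\psi,\psi)$ in place of $\mathcal F_R$. Now let $\alpha_1\to\infty$. $\square$

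## 5. Solutions with Finite Flux at the Singularity

Let $\mathcal D$ be the space of functions with
$$
\|f\|_{\mathcal D}^2=\iint\frac{|f(x)-f(y)|^2}{|x-y|^2}\,dx\,dy+\int_0^1|f|^2<\infty .
$$
Modulo constants, profiles $(f,g)\in\mathcal D^2$ correspond through (4) to arbitrary pairs $b_\pm\in L^2$.

The logarithmic cutoffs $\bar\chi_N=N^{-1}\int_N^{2N}\chi_{e^t}\,dt$ satisfy $\bar\chi_Nf\to f$ in $\mathcal D$. To see this, extend $f$ to a function $\tilde f$ on the plane with finite Dirichlet integral, and extend the cutoff radially. Its gradient is $O(1/(|z|\ln|z|))$, and Hardy's inequality gives $\int_{|z|>2}|\tilde f|^2(|z|\ln|z|)^{-2}<\infty$. In particular, Schwartz functions are dense in $\mathcal D$.

**Theorem III:** The map from Schwartz profiles to solutions extends continuously from $\mathcal D^2$ into $\mathcal K^{-1/3}$. Every resulting solution $\psi$ is tame and obeys $q(\xi,\psi)=q(\xi^{\rm as},\psi^{\rm as})$ for $\xi\in\mathcal K^\infty$. At every time,
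$$
\lim_{N\to\infty}\frac1N\int_N^{2N}q_{e^t}(\psi,\psi)\,dt=\|b_+\|^2-\|b_-\|^2 . \tag{21}
$$

We call these the *finite-flux solutions*.

**Proof:** Fix a time $\alpha_1$, on which constants may depend. Take Schwartz profiles of $\mathcal D$-norm at most one. A smooth Fourier cutoff splits each as $f=f_1+f_2$, with frequencies $|k|\ge1$ and $|k|\le2$ respectively. Then
$$
\|f_1\|_{H^{1/2}}\le C,\qquad|f_2(x)|\le C\ln(2+|x|),\qquad\|f_2^{(k)}\|\le C_k\quad(k\ge1).
$$
Within this proof, $\psi_1$ and $\psi_2$ denote the corresponding solutions.

*High frequencies.* For $\xi\in\mathcal K^\infty$ put
$$
E_\xi=\|\omega^{-1/2}\dot\xi\|^2+\|A^{1/2}\omega^{-1/2}\xi\|^2+a\|\xi\|^2 .
$$
Apply (6) to $\xi$ with $G=(A+K)^{-1/2}$, $F=0$ and $H=-\dot G/2$, where $K$ is a large constant. For $j\ge1$ we have $|\partial_\alpha^jG|\le C_j\dot AG^3$ uniformly in $K$, and $0\le\dot A\le6A$.

Apart from terms contributing $O(a^4\|\xi\|^2)$, the symbol of $\mathcal Q$ is therefore comparable to ${\rm diag}(AG,G)$, and that of its derivative is $K\dot AG^3+\frac12\partial_\alpha^3G\ge0$. For small $a$ the errors in (5) and (6) are $O(a^2E_\xi)$. Thus $\mathcal Q+a\|\xi\|^2$ is comparable to $E_\xi$, and its derivative is at least $-Ca^{1/2}E_\xi$. With well-posedness on compact intervals, this gives
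$$
E_\xi(\alpha)\le CE_\xi(\beta)\qquad(\alpha\le\beta\le\alpha_1).
$$

Now evaluate $q(\xi,\psi_1)$ as $\alpha\to-\infty$. Write $\dot\psi_1^{\rm as}=\partial_\varphi[f_1(\alpha+\varphi)-g_1(\alpha-\varphi)]$ and integrate by parts, noting that $\|\omega^{-1/2}\partial_\varphi\xi\|^2\le CE_\xi$ by (5). After translation by $\pm\alpha$, the operator $\omega^2$ converges to $1+p^2$ on Schwartz functions. So $\|\omega^{1/2}f_1(\alpha+\cdot)\|\to\|f_1\|_{H^{1/2}}$, and likewise for $g_1$. We obtain $|q(\xi,\psi_1)|\le CE_\xi(\beta)^{1/2}$. By duality,
$$
\|\psi_1(\alpha_1)\|_0+\sup_{\beta\le\alpha_1}\|\psi_1(\beta)\|\le C . \tag{22}
$$

*Low frequencies.* Let $R$ be large and $\alpha_R=-\frac13\ln R$. For $t=\alpha_R-\alpha\ge0$ take $L^2$ norms over $|\varphi|\le4R+|\alpha|$. This region contains the past light cones of its points. In it $|\partial_\varphi^kU|\le CR^{-k}e^{-4t}$. D'Alembert's formula and Gronwall's inequality give, for $1\le k\le3$,
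$$
\begin{gathered}\|\psi_2^{\rm as}\|\le C(1+t)R^{1/2}\ln R,\qquad\|\psi_2-\psi_2^{\rm as}\|\le Ce^{-3t}R^{1/2}\ln R,\\ \|\partial_\varphi^k(\psi_2-\psi_2^{\rm as})\|+\|\psi_1-\psi_1^{\rm as}\|\le Ce^{-3t}.\end{gathered} \tag{23}
$$
The same bounds hold for the $\alpha$-derivatives of these differences.

For $\alpha_R\le\alpha\le\alpha_1$ take norms over the domain of determinacy of $\{\alpha=\alpha_R,\ R/2\le|\varphi|\le4R\}$, which contains $R\le|\varphi|\le2R$. Define
$$
\mathsf e[u]^2=a^{-3}\int\left(|\dot u+\tfrac32u|^2+|\partial_\varphi u|^2+(\tfrac94+Y^2)|u|^2\right).
$$
The energy identity for $a^{3/2}u$ gives $\dot{\mathsf e}[u]\le a^{-3/2}\|\ddot u+Au\|$. Apply it successively to $\partial_\varphi^k\psi_2$, $k=0,1,2$. The sources are $a^4\partial_\varphi^k\psi_2-2khY\partial_\varphi^{k-1}\psi_2-k(k-1)h^2\partial_\varphi^{k-2}\psi_2$. We find
$$
\mathsf e[\psi_2]+\mathsf e[\partial_\varphi^2\psi_2]\le CR\ln R,\qquad\mathsf e[\partial_\varphi\psi_2]\le C(R^{1/2}+a^3R\ln R).
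$$
Since $\|u\|\le Ca^{-3/2}R^{-1}\mathsf e[u]$, throughout this region
$$
\|\psi_2\|\le CR^{1/2}\ln R,\qquad\|\partial_\varphi\psi_2\|\le C\ln R . \tag{24}
$$
At $\alpha_1$ we get $\|\partial_\varphi^k\psi_2\|+R^{-1}\|\partial_\varphi^k\dot\psi_2\|\le C\ln R$ for $k\le2$. Bounded $\varphi$ is covered by (23) for one fixed $R$ and the usual local energy estimate. Sum over dyadic $R$, using $\|A^{-s}u\|\le C\|(1+\varphi^2)^{-s}u\|$ for $s=\frac1{12}$ and $s=\frac7{12}$. The result is $\|\partial_\varphi^k\Psi_2\|_{-1/3}\le C$. Together with (22) and Lemma 1, this proves all assertions except (21).

*The flux.* For $j=1,2$, both (1) and the free wave equation give
$$
\frac d{d\alpha}q_R(\psi_2,\psi_j)=i\langle2\chi_R'\partial_\varphi\psi_2+\chi_R''\psi_2,\psi_j\rangle .
$$
In both cases $q_R\to0$ as $\alpha\to-\infty$. Subtract the two identities and integrate, using (23) before $\alpha_R$ and (22), (24) after it. At $\alpha_1$,
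$$
|q_R(\psi_2,\psi_j)-q_R(\psi_2^{\rm as},\psi_j^{\rm as})|\le CR^{-1/2}\ln^3R .
$$
By density this extends to all profiles in $\mathcal D$. By (22) and Lemma 1, $q_R(\psi_1,\psi_1)$ and $q_R(\psi_1^{\rm as},\psi_1^{\rm as})$ have the same limit. It therefore suffices to prove (21) for $\psi^{\rm as}$. There it follows because $\bar\chi_N\psi^{\rm as}\to\psi^{\rm as}$ in $\mathcal D$, while $|p|^{-1/2}\dot\psi^{\rm as}\in L^2$. $\square$

## 6. The Physical Hilbert Space

Let $\mathcal V$ be the space of polynomially bounded finite-flux solutions. Let $\mathcal W^\circ$ consist of the wormholes that satisfy DeWitt's condition $\psi|_{a=0}=0$. It has codimension at most one in $\mathcal W$, and it is contained in $\mathcal V$. Define
$$
(\!(\xi,\psi)\!)=\langle b_+[\xi],b_+[\psi]\rangle .
$$

**Theorem IV:** For every $m>0$ the following hold.

1. Every $b_+\in L^2(\mathbb R)$ is the expanding amplitude of an element of $\mathcal V$. There is a unitary operator $S$ on $L^2(\mathbb R)$ such that $b_-=Sb_+$ throughout $\mathcal V$.
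2. The null vectors of $(\!(\,,)\!)$ in $\mathcal V$ have constant $\psi^{\rm as}$, and so span at most one dimension. The quotient $\mathcal H$ is a Hilbert space isomorphic to $L^2(\mathbb R)$.
3. The wormholes $\mathcal W^\circ$ are dense in $\mathcal H$. Also, the closure of $\mathcal W$ in $\mathcal K^0$ consists of all polynomially bounded elements of $\mathcal K^0$.
4. For $\xi,\psi\in\mathcal W^\circ$,
$$
(\!(\xi,\psi)\!)=\frac12\lim_{a\to0}\left(\langle\xi,D^{1/2}\psi\rangle+\langle\dot\xi,D^{-1/2}\dot\psi\rangle\right). \tag{25}
$$

**Proof:** Give $L^2\oplus L^2$ the indefinite form $\|b_+\|^2-\|b_-\|^2$. Let $\Gamma$ be the set of amplitude pairs of $\mathcal W^\circ$. Letting $a\to\infty$ shows that every polynomially bounded solution is $q$-orthogonal to $\mathcal W$. So the amplitude pairs of $\mathcal V$, and in particular those in $\Gamma$, lie in $\Gamma^\perp$.

Conversely, take $(b_+,b_-)\in\Gamma^\perp$. Theorem III gives a tame solution $\psi$ with these amplitudes and $q(\mathcal W^\circ,\psi)=0$. Adding a constant $\kappa$ to $\psi^{\rm as}$ leaves the amplitudes unchanged. By (3) it changes $q(\xi,\psi)$ by $2i\kappa\,\overline{\xi|_{a=0}}$. We can therefore arrange that $q(\mathcal W,\psi)=0$. Theorem II now shows that $\psi\in\mathcal V$. Combined with (21), it gives $\|b_+\|=\|b_-\|$.

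The form thus vanishes on $\Gamma^\perp$, so $\Gamma^\perp\subset\Gamma^{\perp\perp}=\overline\Gamma$. Hence $\overline\Gamma=\Gamma^\perp$, and this is the graph of an isometry $S$ between closed subspaces of $L^2$. If $b$ is orthogonal to its domain, then $(b,0)\in\Gamma^\perp$, so $b=0$. The same argument applies to its range. This proves 1, 2 and the first part of 3.

Elements of $\mathcal K^0$ are tame, and $q_R\to q$ on them. By Theorem II, the $q$-orthogonal complement of $\mathcal W$ in $\mathcal K^0$ consists of the polynomially bounded solutions, and $q$ vanishes on it. As before, it equals $\overline{\mathcal W}$.

In 4 we may replace $D$ by $A$, since $D=A(1+O(a))$. By Lemma 1 and $A\ge h$ we may replace the solutions by their asymptotes. We have
$$
A^{-1/2}=\frac2\pi\int_0^\infty\frac{dt}{A+t^2},\qquad0\le\frac1{p^2+t^2}-\frac1{A+t^2}\le\frac1{p^2+t^2}\,Y^2\,\frac1{p^2+t^2},
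$$
and $A^{1/2}=AA^{-1/2}$. For fixed $t>0$, the expectation of the last operator in $\psi^{\rm as}$ or $\dot\psi^{\rm as}$ tends to zero. The integrands are dominated by $C\min(1,t^{-2})$, because $\langle\psi^{\rm as},(1+A)\psi^{\rm as}\rangle$ is bounded and $\dot\psi^{\rm as}$ is the $\varphi$-derivative of a function bounded in $H^1$. So $A^{1/2}$ may be replaced by $|p|$ in the limit. For $\xi=\psi$ the right side of (25) becomes $\frac12(\|b_+\|^2+\|b_-\|^2)=\|b_+\|^2$. Polarization completes the proof. $\square$

## 7. Conclusion

We have constructed the physical Hilbert space of the closed FRW model with a massive scalar field, and shown that it is spanned by Hawking–Page wormholes. The construction rests on three observations.

1. Near any high oscillator level, the coupling between levels can be removed by a bounded similarity, however small the mass is.
2. A quantity that survives inflation, with variation controlled by a monotone function, prevents flux from escaping to infinite volume.
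3. Wave packets of finite flux at the singularity are regular enough for this argument to apply.

We close with some remarks.

- The operators $k$ and $i\partial_k$, acting on $b_+$, are self-adjoint Dirac observables. They represent the field momentum and the intercept of the trajectory at the big bang. Their Weyl operators act irreducibly, so $(\!(\,,)\!)$ is, up to scale, the only continuous inner product on $\mathcal H$ that they preserve. Classical chaos does not obstruct Dirac quantization of this model.
- Formula (25) is the limit $a_0\to0$ of the inner product of [4] with $L_+=D^{1/2}$ and $L_-=0$. For the free Klein–Gordon equation, that choice gives Woodard's product [23].
- The asymptotic flux is also the expression expected from group averaging [12]. We have not proved convergence of the group averaging integral, and we have treated only the factor ordering in (1).

## References

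[1] B. S. DeWitt, Phys. Rev. **160**, 1113 (1967).

[2] K. Kuchař, in *Proceedings of the 4th Canadian Conference on General Relativity and Relativistic Astrophysics* (World Scientific, 1992).

[3] S. W. Hawking, Nucl. Phys. B **239**, 257 (1984).

[4] A. Mostafazadeh, "Hilbert space structures on the solution space of Klein-Gordon type evolution equations," Class. Quantum Grav. **20**, 155 (2003).

[5] A. Mostafazadeh, Ann. Phys. **309**, 1 (2004), gr-qc/0306003.

[6] C. Kiefer, Phys. Rev. D **38**, 1761 (1988).

[7] D. N. Page, Class. Quantum Grav. **1**, 417 (1984); N. J. Cornish and E. P. S. Shellard, Phys. Rev. Lett. **81**, 3571 (1998).

[8] S. W. Hawking and D. N. Page, Phys. Rev. D **42**, 2655 (1990).

[9] L. J. Garay, "Hilbert space of wormholes," gr-qc/9306002.

[10] G. A. Mena Marugán, "Wormholes as basis for the Hilbert space in Lorentzian gravity," gr-qc/9405027.

[11] C. W. Misner, "Minisuperspace," in *Magic Without Magic* (Freeman, 1972).

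[12] D. Marolf, Class. Quantum Grav. **12**, 1199 (1995); J. B. Hartle and D. Marolf, Phys. Rev. D **56**, 6247 (1997).

[13] R. M. Wald, Phys. Rev. D **48**, R2377 (1993).

[14] P. A. Höhn, E. Kubalová and A. Tsobanjan, "Effective relational dynamics of a nonintegrable cosmological model," arXiv:1111.5193.

[15] B. Dittrich, P. A. Höhn, T. A. Koslowski and M. I. Nelson, "Chaos, Dirac observables and constraint quantization," arXiv:1508.01947.

[16] M. Fernández-Méndez, G. A. Mena Marugán and J. Olmedo, "Hybrid quantization of an inflationary universe," arXiv:1205.1917.

[17] S. Gielen, "Boundary conditions and Hilbert spaces in no-roll quantum cosmology," arXiv:2606.17163.

[18] L. Hörmander, *The Analysis of Linear Partial Differential Operators III* (Springer, 1985), Chapter 18.

[19] B. Helffer and D. Robert, J. Funct. Anal. **53**, 246 (1983); M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge University Press, 1999), Chapter 8.

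[20] P. Hartman, *Ordinary Differential Equations* (Wiley, 1964).

[21] V. A. Belinsky, L. P. Grishchuk, I. M. Khalatnikov and Ya. B. Zeldovich, Phys. Lett. B **155**, 232 (1985).

[22] T. Kato, Comm. Pure Appl. Math. **12**, 403 (1959).

[23] R. P. Woodard, Class. Quantum Grav. **10**, 483 (1993).
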